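# The modal logic of c.c.c. forcing is S4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, if ZFC is consistent, the ZFC-provable modal principles of c.c.c. forcing are exactly those of S4. This answers a question of Hamkins and Löwe. We prove the same for proper, semiproper, stationary-set-preserving, subcomplete and $\omega_1$-preserving forcing. In each case, every modal formula outside S4 has a parameter-free instance that fails in $L$. The c.c.c. case rests on a characterization of the sets on which c.c.c. forcing can trivialize a coherent sequence.

## 1. Introduction

A central problem of modal model theory is to determine the modal principles obeyed by a given class of morphisms. Wołoszyn [Wo] solves it for the natural classes of maps between sets, by labeling finite Kripke frames with statements. That method was introduced by Hamkins and Löwe [HL] for the corresponding problem about the universe of sets, where the morphisms are forcing extensions. There the problem has remained open for several of the most widely used classes. This paper settles those cases.

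A *forcing class* is a definable class $\Gamma$ of posets that, provably in ZFC, contains the trivial forcing and is closed under two-step iteration up to forcing equivalence. Read $\Box\psi$ as "every forcing in $\Gamma$ forces $\psi$", and $\Diamond$ as $\neg\Box\neg$. The *modal logic of $\Gamma$*, written $\mathrm{ML}(\Gamma)$, is the set of propositional modal formulas $\varphi(p_0,\dots,p_n)$ such that ZFC proves $\varphi(\psi_0,\dots,\psi_n)$ for all set-theoretic sentences $\psi_i$. It always contains S4, the normal logic axiomatized by $\Box p\to p$ and $\Box p\to\Box\Box p$.

### Previous results

* Hamkins and Löwe [HL] proved that the logic of all forcing is S4.2. They showed that the axiom .2 fails for c.c.c. forcing and asked for its logic.
* Hamkins, Leibman and Löwe [HLL] showed that the logics of c.c.c. forcing, proper forcing and several other classes are contained in S4.3 and do not contain S4.2. They bounded the logic of $\omega_1$-preserving forcing by S4.tBA, the least modal companion of Medvedev's logic. They conjectured the same bound for c.c.c. forcing.
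* Inamdar [In] bounded the logic of c.c.c. forcing by S4.sBA, the logic of spiked pre-Boolean algebras.
* Xiao [X1] obtained, under an additional set-theoretic assumption, the smaller bound S4.FPFA, the least modal companion of the logic Cheq.

All these upper bounds are strictly larger than S4. See [X2] for a recent account, which describes the c.c.c. case as a central problem of the area.

### The result

**Main Theorem.** *Let $\Gamma$ be a forcing class that satisfies one of the following conditions, provably in ZFC.*

* **(A)** *$\Gamma$ is the class of c.c.c. forcings.*
* **(B)** *$\Gamma$ contains all $\sigma$-closed forcings, contains Namba forcing whenever CH holds, and consists of $\omega_1$-preserving forcings.*
* **(C)** *$\Gamma$ contains all c.c.c. and all $\sigma$-closed forcings, and consists of forcings that preserve $\omega_1$ and its stationary subsets.*

*Then for every modal formula $\varphi(p_0,\dots,p_n)\notin\mathrm{S4}$ there are sentences $\psi_0,\dots,\psi_n$ such that $\mathrm{ZFC}+V{=}L$ refutes $\varphi(\psi_0,\dots,\psi_n)$. Consequently, if ZFC is consistent, then $\mathrm{ML}(\Gamma)=\mathrm{S4}$.*

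Case (B) includes $\omega_1$-preserving forcing and forcing that adds no reals. By Jensen's results [Jen], it also includes subcomplete forcing. Case (C) includes proper, semiproper and stationary-set-preserving forcing. In particular, all these logics are decidable, the conjecture of [HLL] holds, and Xiao's bound needs no additional assumption.

### Method

The difficulty in labeling a frame is that the labels must behave correctly in *every* $\Gamma$-extension. For example, an arbitrary c.c.c. extension can create dependencies between Suslin trees that were independent in $L$.

For (A), we use the restrictions of one coherent sequence to disjoint stationary sets. Section 3 shows that any dependence between the branches of the resulting trees disappears on a club. Section 4 uses this to define a real interval that c.c.c. forcing can only shrink, and can move arbitrarily close to any subinterval. Such an interval labels all finite trees.

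For (B) and (C), Section 5 defines a sequence that forcing can only end-extend, and to which any entry can be appended.

Several ingredients have precedents. Choosing between adding a branch to a tree and specializing it is the device used in [HL, In]. The splicing argument in Theorem 3.2 is related to the homogeneity of coherent Suslin trees [Kö]. Our use of Cantor sets resembles proofs of the McKinsey–Tarski theorem such as [BG]. Deriving S4 from an extendible sequence is Hamkins's idea [Ha], based on Woodin's universal algorithm. Minden [Mi] used Namba forcing in studying the modal logic of subcomplete forcing.

Talk of generic extensions abbreviates statements about the forcing relation in the usual way. Standard facts used without reference can be found in [Je].

## 2. A labeling criterion

The following is a form of the railyard method [Ha, Wo]. We include the proof.

**Lemma 2.1.** *Let $\Gamma$ be a forcing class. Suppose that for every finite rooted tree $\Theta$ there are parameter-free definitions of a node $\tau\in\Theta$ and a number $j\in\omega$ such that $\tau^L$ is the root and the following hold in every $\Gamma$-extension $V$ of $L$.*

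* **(a)** *Every $\Gamma$-extension $W$ of $V$ has $\tau^W\ge\tau^V$.*
* **(b)** *For every $t>\tau^V$, some $\Gamma$-extension $W$ of $V$ has $\tau^W=t$.*
* **(c)** *For all $i<k<\omega$, some $\Gamma$-extension $W$ of $V$ has $\tau^W=\tau^V$ and $j^W\equiv i\pmod k$.*

*Then every $\varphi\notin\mathrm{S4}$ has a substitution instance that is false in $L$.*

*Proof.* By the finite model property of S4 [CZ], $\varphi$ fails at a point $w_0$ of a Kripke model $M$ on a finite preorder. A *cluster* is an equivalence class of mutually accessible points. Let $\Theta$ be the tree of strictly increasing sequences of clusters that begin with the cluster of $w_0$, ordered by extension. Enumerate each cluster $D$ as $\{w_{D,i}:i<|D|\}$.

For a $\Gamma$-extension $V$ of $L$, put $w(V)=w_{D,i}$, where $D$ is the last entry of $\tau^V$ and $i\equiv j^V\pmod{|D|}$. Choose the enumerations so that $w(L)=w_0$. Then
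$$w(V)\le v\iff w(W)=v\text{ for some $\Gamma$-extension $W$ of $V$}. \tag{1}$$
The implication from right to left follows from (a). For the other, use (b) to append the cluster of $v$ if necessary, and then use (c).

For each variable $p$, let $\psi_p$ be the sentence saying that $p$ holds in $M$ at $w(V)$. By induction on $\chi$, using (1) at the modal step,
$$V\models\chi(\psi_{p_0},\dots,\psi_{p_n})\iff (M,w(V))\models\chi(p_0,\dots,p_n).$$
Take $V=L$ and $\chi=\varphi$. ∎

## 3. Coherent sequences under c.c.c. forcing

This section is carried out in ZFC. We use three standard facts.

* **(F1)** If a c.c.c. poset forces that $\dot C$ is a club in $\omega_1$, then some ground-model club is forced to be contained in $\dot C$. In particular, c.c.c. forcing preserves stationary subsets of $\omega_1$.
* **(F2)** A product $P\times Q$ is c.c.c. if and only if $P$ is c.c.c. and forces that $\check Q$ is c.c.c.
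* **(F3)** (Baumgartner–Malitz–Reinhardt [BMR].) Let $U$ be a tree of any size with no uncountable chain. Let $\mathrm{Sp}(U)$ be the poset of finite partial functions $U\to\omega$ that are injective on chains. Then $\mathrm{Sp}(U)$ is c.c.c. and forces that $U$ is a countable union of antichains.

Write $a=^*b$ if the symmetric difference $a\mathbin\triangle b$ is finite. Fix a *coherent sequence* $e=\langle e_\alpha:\alpha<\omega_1\rangle$. This means that $e_\alpha\subseteq\alpha$ and that $e_\beta\cap\alpha=^*e_\alpha$ whenever $\alpha<\beta$. For $X\subseteq\omega_1$, define the tree
$$T(X)=\{(\alpha,s):\alpha<\omega_1,\ s\subseteq X\cap\alpha,\ s=^*e_\alpha\cap X\},$$
where $(\alpha,s)\le(\beta,t)$ if $\alpha\le\beta$ and $s=t\cap\alpha$. Every node extends to every higher level. The tree is unchanged in $\omega_1$-preserving extensions. When we force with it, higher nodes are stronger.

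A *thread on $X$* is a set $h\subseteq X$ such that $(\alpha,h\cap\alpha)\in T(X)$ for all $\alpha<\omega_1$. Thus $X$ has a thread if and only if $T(X)$ has an uncountable chain, and forcing with $T(X)$ adds a thread on $X$. Put
$$\mathcal J=\{X\subseteq\omega_1: X\cap C\text{ has a thread for some club }C\}.$$
Threads can be restricted to subsets and glued along two disjoint sets. Hence $\mathcal J$ is a possibly improper ideal containing the nonstationary sets. We recompute $\mathcal J$ in each extension, keeping $e$ fixed. It can only grow under c.c.c. forcing.

We use the following terms.

* $X$ is *free* if $T(X)$ is c.c.c.
* $Y$ is *attainable* if $Y\in\mathcal J$ in some c.c.c. extension.
* A *core* of $Y$ is a free set $X\subseteq Y$ such that $Y\setminus X\in\mathcal J$.

**Lemma 3.1.**

1. *If $X_0\cap X_1=\emptyset$, then $T(X_0\cup X_1)$ is isomorphic to a dense subset of $T(X_0)\times T(X_1)$.*
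2. *Subsets of free sets are free. If $X_0,X_1$ are disjoint subsets of a free set, then $T(X_0)$ forces that $X_1$ is free.*
3. *A free set that belongs to $\mathcal J$ is nonstationary.*
4. *Any two cores of a set differ by a nonstationary set.*

*Proof.* For 1, send $(\alpha,s)$ to $((\alpha,s\cap X_0),(\alpha,s\cap X_1))$. The image consists of all pairs of nodes of equal height. Part 2 follows from 1 and (F2).

For 3, let $X$ be free and let $h$ be a thread on $X\cap C$, with $C$ a club. The nodes
$$\bigl(\xi+1,\ (h\cap(\xi+1))\mathbin\triangle\{\xi\}\bigr),\qquad \xi\in X\cap C,$$
form an antichain in $T(X\cap C)$. Since $X\cap C$ is free, it is countable.

For 4, if $X,X'$ are cores of $Y$, then $X\setminus X'$ is free and is contained in $Y\setminus X'\in\mathcal J$. Apply 3 and symmetry. ∎

The next theorem is the main step. It replaces an arbitrary c.c.c. forcing by one of the trees $T(X)$.

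**Theorem 3.2.** *A set $Y\subseteq\omega_1$ is attainable if and only if it has a core.*

*Proof.* If $X$ is a core of $Y$, then $T(X)$ is c.c.c. and forces $Y\in\mathcal J$.

Conversely, let $Y$ be attainable. Pass below a condition and use (F1) to remove a nonstationary set from $Y$. We may then assume that a c.c.c. poset $P$ forces that $\dot h$ is a thread on $Y$. For $\alpha<\omega_1$, let
$$S_\alpha=\{s:\text{some condition forces }\dot h\cap\alpha=\check s\}.$$
Each $\dot h\cap\alpha$ is forced to be a finite modification of $e_\alpha\cap Y$, and hence to lie in the ground model. It follows that:

* $P$ forces $\dot h\cap\alpha\in S_\alpha$;
* any two members of $S_\alpha$ differ by a finite set;
* $S_\alpha=\{t\cap\alpha:t\in S_\beta\}$ whenever $\alpha\le\beta$.

For finite $a\subseteq\omega_1$, let $\dot\beta_a$ name the least $\beta<\omega_1$ such that $(\dot h\mathbin\triangle a)\cap\beta\notin S_\beta$, or $0$ if there is none. By the countable chain condition, there is $f(a)<\omega_1$ such that $P$ forces $\dot\beta_a\le f(a)$. Let $C$ be the club of limit ordinals $\delta$ such that $f(a)<\delta$ for all finite $a\subseteq\delta$.

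**Splicing claim.** *If $\delta\in C$, $\delta\le\beta<\omega_1$, $s\in S_\delta$ and $t\in S_\beta$, then $s\cup(t\setminus\delta)\in S_\beta$.*

To prove the claim, put $a=s\mathbin\triangle(t\cap\delta)$. This is a finite subset of $\delta$, and $t\mathbin\triangle a=s\cup(t\setminus\delta)$. Let $p$ force $\dot h\cap\beta=t$. For every $\gamma\le\delta$ we have
$$(t\mathbin\triangle a)\cap\gamma=s\cap\gamma\in S_\gamma.$$
So if $t\mathbin\triangle a\notin S_\beta$, then $p$ forces $\dot\beta_a>\delta$. This contradicts $f(a)<\delta$, and the claim follows.

Now let
$$X=\{\delta\in Y\cap C:\text{some condition forces }\delta\in\dot h\text{ and some condition forces }\delta\notin\dot h\}.$$
The trivial condition decides $\dot h$ on $(Y\cap C)\setminus X$. The decided values form a ground-model thread on that set, so $Y\setminus X\in\mathcal J$. It remains to show that $X$ is free.

Fix $\beta\in C$, $t\in S_\beta$ and $\delta\in X\cap\beta$. Let $\delta'\le\beta$ be the next element of $C$ after $\delta$. Since $\delta\in X$, there is $v\in S_{\delta'}$ that disagrees with $t$ at $\delta$. Splicing at $\delta$ and then at $\delta'$ gives
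$$t'=(t\cap\delta)\cup(v\setminus\delta)\cup(t\setminus\delta')\in S_\beta.$$
Because $X\cap[\delta,\delta')=\{\delta\}$, we have $t'\cap X=(t\cap X)\mathbin\triangle\{\delta\}$.

Repeating this finitely often, we see that every node of $T(X)$ at level $\beta$ has the form $(\beta,t\cap X)$ for some $t\in S_\beta$. Every node of $T(X)$ extends to a level in $C$. Hence for every $(\alpha,s)\in T(X)$, some condition of $P$ forces $\dot h\cap X\cap\alpha=s$. Incomparable nodes give incompatible conditions. Since $P$ is c.c.c., so is $T(X)$. ∎

We can now keep one set attainable while permanently excluding countably many others from $\mathcal J$.

**Lemma 3.3.** *Let $Y$ be attainable. Let $\mathcal Z$ be a countable family of subsets of $\omega_1\setminus Y$, none of which is in $\mathcal J$. Then there are a core $X$ of $Y$ and a poset $R$ such that $R\times T(X)$ is c.c.c. and $R$ forces that no member of $\mathcal Z$ is attainable.*

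*Proof.* Fix a core $X^*$ of $Y$. Let $\mathcal Z'$ be the set of $Z\in\mathcal Z$ for which $Y\cup Z$ is attainable. For each $Z\in\mathcal Z'$, fix a core $X_Z$ of $Y\cup Z$. Then $X_Z\cap Y$ is a core of $Y$. By Lemma 3.1(4) and the countability of $\mathcal Z'$, the set
$$X=X^*\cap\bigcap_{Z\in\mathcal Z'}X_Z$$
differs from $X^*$ by a nonstationary set. So $X$ is a core of $Y$.

We claim that $T(X)$ forces $Z\notin\mathcal J$ for every $Z\in\mathcal Z$. If $Z\notin\mathcal Z'$, this holds because $T(X)$ forces $Y\in\mathcal J$, while $Y\cup Z$ is not attainable.

Suppose $Z\in\mathcal Z'$. Since $Z\notin\mathcal J$ and $Z\setminus X_Z\in\mathcal J$, the set $Z\cap X_Z$ is stationary. The sets $X$ and $Z\cap X_Z$ are disjoint subsets of the free set $X_Z$. So after forcing with $T(X)$, the set $Z\cap X_Z$ is still free and stationary. By Lemma 3.1(3), it is not in $\mathcal J$ there, and neither is $Z$. This proves the claim.

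Let $U$ be the disjoint union of the trees $T(Z\cap C)$, where $Z\in\mathcal Z$ and $C$ ranges over the ground-model clubs. Put $R=\mathrm{Sp}(U)$. By the claim, $T(X)$ forces that $U$ has no uncountable chain. The poset $\mathrm{Sp}(U)$ is the same in that extension, so (F3) and (F2) show that $R\times T(X)$ is c.c.c.

In any c.c.c. extension of an $R$-extension, $U$ is a countable union of antichains. So there $Z\cap C$ has no thread, for any $Z\in\mathcal Z$ and any ground-model club $C$. By (F1), every club of that extension contains a ground-model club. Hence no $Z\in\mathcal Z$ belongs to $\mathcal J$ there. ∎

## 4. Proof of case (A)

### 4.1. The parameters

We need a coherent Suslin tree. We recall the standard construction in our notation.

**Lemma 4.1.** *Jensen's principle $\diamondsuit$ implies that there is a coherent sequence for which $\omega_1$ is free.*

*Proof.* Code the node $(\beta,e_\beta\mathbin\triangle a)$ of $T(\omega_1)$ by the pair $(\beta,a)$, where $a\subseteq\beta$ is finite. Fix a $\diamondsuit$-sequence $\langle A_\alpha\rangle$ that guesses sets of such pairs. Put $e_0=\emptyset$ and $e_{\alpha+1}=e_\alpha$.

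At a limit $\alpha$, enumerate the finite subsets of $\alpha$ as $\langle a_n:n<\omega\rangle$. Choose an increasing sequence of nodes $(\alpha_n,s_n)$ with $a_n\subseteq\alpha_n<\alpha$ and $\sup_n\alpha_n=\alpha$. If $A_\alpha$ codes a maximal antichain of the tree below level $\alpha$, require also that $(\alpha_n,s_n\mathbin\triangle a_n)$ extends a member of it. To arrange this, extend the previous node past $a_n$, flip it on $a_n$, extend it above a member of the antichain, and flip it back. Put $e_\alpha=\bigcup_n s_n$.

If $A$ is a maximal antichain of $T(\omega_1)$, there is a limit $\alpha$ such that $A_\alpha$ codes the part of $A$ below level $\alpha$ and that part is maximal there. Every node at level $\alpha$ then extends a member of that part. So $A$ is countable. ∎

Let $\mathcal A$ be the countable algebra of clopen subsets of $2^\omega$, identified across models by their finite codes. Let $m$ be the coin-tossing measure. There is a map $\pi:\omega_1\to2^\omega$ such that
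$$\hat a:=\pi^{-1}[a]$$
is stationary for every nonempty $a\in\mathcal A$. To obtain one, partition $\omega_1$ into $\omega$ stationary sets and send them to the points of a countable dense set.

Let $(e,\pi)$ be the $<_L$-least pair such that, in $L$, $e$ is as in Lemma 4.1 and $\pi$ is as just described. This pair has the same parameter-free definition in every extension of $L$.

### 4.2. A shrinking interval

In a c.c.c. extension $V$ of $L$, define
$$I=\{a\in\mathcal A:\hat a\in\mathcal J\},\qquad K=\{a\in\mathcal A:\hat a\text{ is attainable}\},$$
$$\ell=\sup_{a\in I}m(a),\qquad u=\sup_{a\in K}m(a).$$
Symbols without superscripts refer to $V$. The set $I$ is an ideal, and $K$ is closed downward. If $W$ is a c.c.c. extension of $V$, then $I\subseteq I^W\subseteq K^W\subseteq K$. Therefore
$$\ell\le\ell^W\le u^W\le u. \tag{2}$$
In $L$, every $\hat a$ is free, so $K^L=\mathcal A$. Also $I^L=\{\emptyset\}$ by Lemma 3.1(3). Thus $[\ell^L,u^L]=[0,1]$.

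**Proposition 4.2.** *If $c\subseteq d$ are clopen and $d\in K$, then there is a c.c.c. extension $W$ of $V$ in which*
$$I^W=\{a:a\setminus c\in I\},\qquad K^W=\{a:a\setminus d\in I\}.$$

*Proof.* Apply Lemma 3.3 to $Y=\hat d$ and
$$\mathcal Z=\{\hat b:b\in\mathcal A\setminus I,\ b\cap d=\emptyset\},$$
obtaining $X$ and $R$. Put $X_0=X\cap\hat c$ and $X_1=X\setminus\hat c$. By Lemma 3.1(1), $R\times T(X_0)\times T(X_1)$ is c.c.c.

Let $W$ be an extension by $R\times T(X_0)$. By (F2), $W$ is a c.c.c. extension of an $R$-extension of $V$, and $X_1$ is free in $W$.

In $W$ we have $\hat c\subseteq X_0\cup(\hat d\setminus X)\in\mathcal J$. So $a\setminus c\in I$ implies $a\in I^W$. Further forcing with $T(X_1)$ is c.c.c. and puts $\hat d$ into $\mathcal J$. So $a\setminus d\in I$ implies $a\in K^W$.

If $a\setminus d\notin I$, then $\hat a\setminus\hat d\in\mathcal Z$, so $a\notin K^W$. This proves the formula for $K^W$.

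Finally, suppose $a\in I^W$. Then $a\in K^W$, so $a\setminus d\in I$. In $W$, the set $\hat a\cap X_1$ is free and belongs to $\mathcal J$. It is therefore nonstationary in $W$, and by (F1) also in $V$. Hence
$$\hat a\setminus\hat c\ \subseteq\ (\hat a\setminus\hat d)\cup(\hat d\setminus X)\cup(\hat a\cap X_1)\ \in\ \mathcal J^V.$$
So $a\setminus c\in I$. ∎

**Corollary 4.3.** *If $\ell<x<y<u$ and $\varepsilon>0$, then some c.c.c. extension $W$ of $V$ has $|\ell^W-x|<\varepsilon$ and $|u^W-y|<\varepsilon$.*

*Proof.* For $c\in\mathcal A$, put $\mu(c)=\sup_{b\in I}m(b\cup c)$. Then $\mu(\emptyset)=\ell$ and $\mu(c)\ge m(c)$. If $c\subseteq c'$, then
$$0\le\mu(c')-\mu(c)\le m(c'\setminus c).$$
Choose $d^*\in K$ with $m(d^*)>y$. Choose a chain of clopen sets $\emptyset=c_0\subseteq\dots\subseteq c_n=d^*$ whose successive differences have measure less than $\varepsilon$. Let $c$ be the first term with $\mu(c)\ge x$, and let $d$ be the first term with $\mu(d)\ge y$. Proposition 4.2 gives an extension with $\ell^W=\mu(c)$ and $u^W=\mu(d)$. ∎

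**Lemma 4.4.** *Adding any number of Cohen reals changes neither $I$ nor $K$.*

*Proof.* Let $W$ be the extension. Cohen forcing is Knaster, so its product with any c.c.c. poset is c.c.c. Hence free sets remain free in $W$.

Let $a\in K$, and let $X\in V$ be a core of $\hat a$. Then $X$ is still a core in $W$, so $a\in K^W$. Thus $K^W=K$. If moreover $a\in I^W$, then $X$ is nonstationary by Lemma 3.1(3) and (F1), so $a\in I$. Since $I^W\subseteq K$, this gives $I^W=I$. ∎

### 4.3. Labeling a tree with intervals

Let $G$ be a nondegenerate closed real interval. Its *gaps* are the closures of the open intervals removed in the middle-thirds Cantor construction on $G$. The gaps are pairwise disjoint and have length at most $|G|/3$. We need the following observation.

$(*)$ *A nondegenerate closed subinterval of $G$ that is contained in no gap contains gaps from every sufficiently late stage of the construction.*

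Indeed, its interior must meet the Cantor set. So it contains one of the closed intervals that remain at some stage.

Fix a finite rooted tree $\Theta$. We define a family of intervals called *cells*, each with a *type* in $\Theta$.

* The interval $[0,1]$ is a cell whose type is the root.
* If $G$ is a cell whose type has children $t_0,\dots,t_{k-1}$, with $k\ge1$, then the gaps of $G$ from stage $n$ are cells of type $t_{n\bmod k}$.

The cells containing a given nonempty closed interval $H\subseteq[0,1]$ form a finite chain. Their types form a path upward from the root. Let $t(H)$ be the type of the smallest of these cells. For each $t\in\Theta$ fix a leaf $t^*\ge t$, and define
$$\lambda(H)=\begin{cases}t(H)&\text{if $H$ is nondegenerate},\\ t(H)^*&\text{if $H$ is a point}.\end{cases}$$
Cells have rational endpoints, so $\lambda(H)$ is computed from the endpoints of $H$ in the same way in every model.

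Put $\tau=\lambda([\ell,u])$. Define $j<\omega$ by $2^{\aleph_0}=\aleph_{\gamma+j}$, where $\gamma$ is zero or a limit ordinal. Then $\tau^L$ is the root. We check the conditions of Lemma 2.1.

**(a)** Suppose $H'\subseteq H$ are nonempty closed intervals. If $H$ is a point, then $H'=H$. Otherwise
$$\lambda(H)=t(H)\le t(H')\le\lambda(H').$$
So (a) follows from (2).

**(b)** Let $t>\tau$. Then $\tau$ is not a leaf, so $H=[\ell,u]$ is nondegenerate and $t(H)=\tau$. Apply $(*)$ to the smallest cell containing $H$. It shows that $H$ contains a cell of type $s$ for each child $s$ of $\tau$. Passing to subcells, we find a cell $G\subseteq H$ of type $t$.

By Corollary 4.3, in some c.c.c. extension $W$ the interval $[\ell^W,u^W]$ is contained in $G$ and has length greater than $|G|/3$. It lies in no gap of $G$, so $\tau^W=t$.

**(c)** Let $\kappa=(2^{\aleph_0})^{+n}$. Hausdorff's formula gives $\kappa^{\aleph_0}=\kappa$. Adding $\kappa$ Cohen reals therefore makes $2^{\aleph_0}=\kappa$, which increases $j$ by exactly $n$. By Lemma 4.4, it does not change $\tau$.

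This proves case (A). ∎

**Remark.** The only use of $L$ was to obtain and define $e$ and $\pi$. So if parameters are allowed in substitution instances, the c.c.c. validities of every model of $\mathrm{ZFC}+\diamondsuit$ are exactly S4.

## 5. Proofs of cases (B) and (C)

### 5.1. Extendible sequences

In each case we specify a class of ordinals called *registers* and give each register a *colour* in $\omega$. Both are defined in $L$ without parameters.

**Lemma 5.1.** *Suppose there is a parameter-free definition of a set $\Sigma$ of registers such that $\Sigma^L=\emptyset$ and the following hold in every $\Gamma$-extension $V$ of $L$.*

* **(S1)** *$\Sigma^V\subseteq\omega_2^V$, and $\Sigma^W\cap\omega_2^V=\Sigma^V$ for every $\Gamma$-extension $W$ of $V$.*
* **(S2)** *For every sufficiently large successor cardinal $\theta$ of $L$, some $\Gamma$-extension $W$ of $V$ has $\Sigma^W=\Sigma^V$ and $\omega_2^W=(\theta^+)^L$.*
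* **(S3)** *For every $n<\omega$, there is a $\Gamma$-extension $W$ of $V$ such that $\Sigma^W\setminus\Sigma^V$ consists of exactly one register, of colour $n$.*

*Then the hypotheses of Lemma 2.1 hold.*

*Proof.* Given $\Theta$, start at its root and read the elements of $\Sigma$ in increasing order. At a node with children $t_0,\dots,t_{k-1}$, a register of colour $n$ moves us to $t_{n\bmod k}$. Stop on reaching a leaf or exhausting $\Sigma$, and let $\tau$ be the node reached. Define $j<\omega$ by $\omega_2=\aleph^L_{\gamma+j}$, where $\gamma$ is zero or a limit ordinal.

By (S1), $\Gamma$-forcing end-extends $\Sigma$, which gives (a). If $\tau$ is not a leaf, then $\Sigma$ has been exhausted, so finitely many applications of (S3) give (b). Finally, (S2) gives (c). ∎

For the rest of the section, $V$ is a $\Gamma$-extension of $L$, so $\omega_1^V=\omega_1^L$. Suppose $V$ is obtained by a poset of $L$-cardinality at most $\kappa$, where $\kappa$ is an uncountable $L$-cardinal. We use these standard consequences.

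* Cardinals and regular cardinals of $L$ above $\kappa$ remain so in $V$.
* Stationary subsets in $L$ of those regular cardinals remain stationary.
* In $V$, $|\mathcal P(\nu)|=(\nu^+)^L$ for every $L$-cardinal $\nu\ge\kappa$.

Call $\theta$ *large* if it is a successor cardinal of $L$ above $\kappa$. Then $\theta^{\aleph_0}=\theta$ in $V$, so the $\sigma$-closed collapse $\mathrm{Col}(\omega_1,\theta)$ has size $\theta$. Any finite iteration of posets of size at most $|\theta|$ over $V$ yields an extension of $L$ by a poset of $L$-cardinality at most $\theta$.

### 5.2. Case (B)

The registers are the ordinals $\aleph^L_{\gamma+2n+2}$, where $\gamma$ is zero or a limit ordinal and $n<\omega$. The colour of this register is $n$. Put
$$\Sigma=\{\rho:\rho\text{ is a register and }\operatorname{cf}(\rho)=\omega\}.$$
Registers are regular and uncountable in $L$, so $\Sigma^L=\emptyset$.

**(S1)** Jensen's covering theorem applies to set-generic extensions of $L$. In particular, every countable set of ordinals in $V$ is contained in a constructible set of $V$-cardinality at most $\aleph_1$. If a register $\rho\ge\omega_2^V$ had countable cofinality, it would therefore have a constructible cofinal subset of order type less than $\rho$. This contradicts its regularity in $L$. Hence $\Sigma^V\subseteq\omega_2^V$.

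A register below $\omega_2^V$ has cofinality $\omega$ or $\omega_1$ in $V$. Either value persists in every $\omega_1$-preserving extension.

**(S2)** For large $\theta$, force with $\mathrm{Col}(\omega_1,\theta)$. This makes $\omega_2=(\theta^+)^L$. It adds no countable sequences of ordinals, so it does not change $\Sigma$.

**(S3)** Perform this collapse with a large $\theta=\aleph^L_{\gamma+2n+1}$. In the extension, CH holds, $2^{\aleph_2}=\aleph_3$, and $\omega_2$ is the register $\rho=\aleph^L_{\gamma+2n+2}$. Every larger register is a regular cardinal at least $\aleph_4$.

Now apply Namba forcing. It belongs to $\Gamma$ and gives $\rho$ cofinality $\omega$. Its conditions are subtrees of $\omega_2^{<\omega}$, so it has size at most $\aleph_3$ and preserves the regularity of all larger registers. Smaller registers are unaffected by (S1). Thus $\rho$ is the only new element of $\Sigma$.

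This proves case (B). ∎

### 5.3. Case (C)

Proper forcing cannot change an uncountable cofinality to $\omega$. Instead we record whether, when a register was collapsed, club many of its countable subsets were constructible from a single typical one.

Write $[\rho]^\omega$ for the set of countable subsets of $\rho$. Recall that $\sigma$-closed forcing adds no elements to $[\rho]^\omega$ and preserves its stationary subsets. We use two published theorems.

**Gitik's theorem** ([Gi]; see also [Ve] and [Co, Theorem 35]). *If $M$ is an inner model of ZFC that omits some real, then $[\omega_2]^\omega\setminus M$ is stationary in $[\omega_2]^\omega$.*

The same conclusion follows for $[\rho]^\omega$ whenever $\rho\ge\omega_2$, by considering the sets $N$ with $N\cap\omega_2\notin M$.

**Foreman–Magidor theorem** [FM, Theorem 7]. *Let $\langle\kappa_i:i<\omega\rangle$ be an increasing sequence of uncountable regular cardinals with supremum $\rho$. Let each $E_i\subseteq\kappa_i$ be a stationary set of ordinals of cofinality $\omega$. Then*
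$$\{N\in[\rho]^\omega:\sup(N\cap\kappa_i)\in E_i\text{ for all }i\}$$
*is stationary in $[\rho]^\omega$.*

The registers are now the ordinals $\rho_\xi=\aleph^L_{\omega\cdot\xi+\omega}$. If $\xi=\gamma+n$, with $\gamma$ zero or a limit ordinal and $n<\omega$, then $\rho_\xi$ has colour $n$.

Call $N\in[\rho]^\omega$ a *generator for $\rho$* if $L[N]\cap[\rho]^\omega$ contains a club of $[\rho]^\omega$. Put
$$\Sigma=\{\rho<\omega_2:\rho\text{ is a register and the generators for $\rho$ form a stationary subset of }[\rho]^\omega\}.$$
No register lies below $\omega_2^L$, so $\Sigma^L=\emptyset$.

**(S1)** Let $\rho<\omega_2^V$ be a register. In $V$, fix a continuous increasing sequence $\langle N_\alpha:\alpha<\omega_1\rangle$ of countable sets with union $\rho$. Its range is a club of $[\rho]^\omega$ in every $\omega_1$-preserving extension. The sets
$$B_\alpha=\{\beta<\omega_1:N_\beta\notin L[N_\alpha]\}$$
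are the same in all such extensions. In each of them,
$$\rho\in\Sigma\iff\{\alpha<\omega_1:B_\alpha\text{ is nonstationary}\}\text{ is stationary}.$$
Forcing in $\Gamma$ preserves both stationarity and nonstationarity of subsets of $\omega_1$. So it does not change the right-hand side.

**(S2)** Let $\theta$ be large, and let $V_1$ be obtained from $V$ by adding $\aleph_1$ Cohen reals. Each countable set of ordinals $N\in V_1$ lies in the extension of $V$ by countably many of them. So $L[N]$ omits a real of $V_1$.

By Gitik's theorem, in $V_1$ the set $[\rho]^\omega\setminus L[N]$ is stationary for every such $N$ and every $\rho\ge\omega_2^{V_1}=\omega_2^V$.

Let $V_2$ be the extension of $V_1$ by $\mathrm{Col}(\omega_1,\theta)$. It has no new countable sets of ordinals, and all these sets remain stationary. Hence in $V_2$ no register $\rho\ge\omega_2^V$ has a generator. Together with (S1), this gives $\Sigma^{V_2}=\Sigma^V$. Also $\omega_2^{V_2}=(\theta^+)^L$.

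**(S3)** Choose $\xi$ so that $\rho=\rho_\xi$ has colour $n$ and $\theta=\aleph^L_{\omega\cdot\xi+1}$ is large. Form $V_2$ as in (S2). Then $V_2=L[G]$ for some $G\subseteq\theta$, and $|\theta|=\aleph_1$ in $V_2$. Coding $G$ together with a well-ordering of $\omega_1$ of type $\theta$, we get $V_2=L[A]$ for some $A\subseteq\omega_1$.

Since $\omega_1=\omega_1^L$, there is an almost disjoint family $\langle x_\alpha:\alpha<\omega_1\rangle\in L$ of infinite subsets of $\omega$. The usual almost disjoint coding forcing is c.c.c. and has size at most $\aleph_1$. Its extension is generated by a set $r\subseteq\omega$ with
$$A=\{\alpha:r\cap x_\alpha\text{ is finite}\}.$$
This extension is therefore $V_3=V_2[r]=L[r]$. We identify $r$ with its characteristic function.

Put $\kappa_i=\aleph^L_{\omega\cdot\xi+2+i}$, so that $\sup_i\kappa_i=\rho$. In $L$, choose a sequence of pairs $E_i^0,E_i^1$ of disjoint stationary subsets of $\kappa_i$ consisting of ordinals of cofinality $\omega$. The model $V_3$ is an extension of $L$ by a poset of size at most $\theta$. So the $\kappa_i$ remain regular and these sets remain stationary. By the Foreman–Magidor theorem,
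$$E=\{N\in[\rho]^\omega:\sup(N\cap\kappa_i)\in E_i^{r(i)}\text{ for all }i\}$$
is stationary in $V_3$. Each $N\in E$ satisfies $r\in L[N]$, and hence $L[N]=V_3$.

Let $W$ be the extension of $V_3$ by $\mathrm{Col}(\omega_1,\rho)$. In $W$ we have $\rho<\omega_2$, the set $E$ is stationary, and $[\rho]^\omega\subseteq V_3$. So every member of $E$ is a generator, and $\rho\in\Sigma^W$.

No other register is added. The last collapse has size at most $(\rho^+)^L$, so
$$\omega_2^W\le(\rho^{++})^L<\rho_{\xi+1}.$$
Thus no larger register belongs to $\Sigma^W$. Every smaller register is below $\theta<\omega_2^{V_2}$, so by (S1) its status is the same as in $V_2$. Hence $\Sigma^W=\Sigma^V\cup\{\rho\}$, and $\rho$ is new because $\rho>\omega_2^V$. Each step from $V$ to $W$ was c.c.c. or $\sigma$-closed, so $W$ is a $\Gamma$-extension of $V$.

This proves case (C) and completes the proof of the Main Theorem. ∎

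The theorem does not cover cardinal-preserving or cofinality-preserving forcing. Those classes can destroy the stationary sets used in Section 4, and they exclude the collapses used in Section 5.
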